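\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Large self-similar solutions for gSQG]{Self-similar solutions with large data for the generalized surface quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct forward self-similar solutions of the generalized surface quasi-geostrophic equations (gSQG) from homogeneous data that need not be close to a radial function. For the equations between Euler and SQG, both included, we allow every bounded angular profile and every homogeneity for which the datum is locally integrable and the velocity is sublinear. We also treat the more singular equations, unbounded profiles and nonnegative measures. For data given by functions with locally finite Hamiltonian, the solutions are weak solutions in the usual sense. In general they satisfy the balance of angular impulse on almost every disc, which is equivalent to the weak formulation wherever the latter makes sense. This removes the smallness assumption from the existence theorem of Garc\'ia and G\'omez-Serrano, although it does not recover the spiral structure of their solutions.
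\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the gSQG equations in the plane,
\begin{equation}\label{gSQG}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\frac\gamma2}\theta=k*\theta,\qquad \theta(0)=\theta_0,
\end{equation}
where $\gamma\in[0,2)$ and $k(x)=c_\gamma x^\perp|x|^{-2-\gamma}$ with $c_\gamma>0$. This family joins the Euler equations ($\gamma=0$) to the SQG equation ($\gamma=1$). See \cite{CMT,CFMR}, and \cite{CCCGW} for $\gamma>1$. Given $\alpha>-1$, put
\[
a=1+\alpha-\gamma,\qquad \kappa=\frac1{1+\alpha}.
\]
A solution is self-similar if
\begin{equation}\label{ss}
\theta(t,x)=t^{-a\kappa}\,\Theta(x/t^\kappa),\qquad u(t,x)=t^{\kappa-1}\,U(x/t^\kappa).
\end{equation}
Its datum is then homogeneous,
\begin{equation}\label{datum}
\theta_0(re^{i\vartheta})=r^{-a}\,\Omega(\vartheta),
\end{equation}
and the initial velocity scales like $|x|^{-\alpha}$. We ask which pairs $(\alpha,\Omega)$ occur.

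\subsection{Main result}

Garc\'ia and G\'omez-Serrano \cite{GGS} constructed a self-similar solution when $0<\gamma<1$, $1<\alpha<1+\gamma$, and $\Omega$ is close to the constant $1$ in $L^p(\T)$ with $p>\frac1{1-\gamma}$. We remove the closeness assumption and enlarge the ranges of $\alpha$ and $\gamma$. Solutions are understood as in Definition \ref{def-sol}.

\begin{theo}\label{th-main}
Let $\gamma\in[0,2)$ and $-1<\alpha<\min\{2,1+\gamma\}$. Assume one of the following:
\begin{itemize}
\item[(i)] $a\ge0$ and $\Omega\in L^{2/a}(\T)$, where $2/0=\infty$;
\item[(ii)] $\gamma<1$ and $\Omega\in L^p(\T)$ for some $p>\frac1{1-\gamma}$, or $\gamma=1$ and $\Omega\in L^\infty(\T)$;
\item[(iii)] $\Omega\in C^\infty(\T)$.
\end{itemize}
Then \eqref{gSQG} has a self-similar solution with datum \eqref{datum} and with $\Theta\in L^q_\loc$ for some $q>1$. If $\alpha<1+\frac\gamma2$, it is a weak solution in the usual sense. It is $m$-fold symmetric if $\Omega$ is $\frac{2\pi}m$-periodic. Under {\rm(i)} or {\rm(ii)}, it is nonnegative if $\Omega\ge0$.
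\end{theo}

For data with a sign, no regularity is needed in a range that contains that of \cite{GGS}.

\begin{theo}\label{th-measure}
Let $\gamma\in[0,1)$ and $0<\alpha<1+\gamma$. For every finite nonnegative measure $\Omega$ on $\T$, there is a self-similar solution of \eqref{gSQG} with datum $r^{1-a}\,dr\,d\Omega(\vartheta)$ whose profile is a nonnegative Radon measure.
\end{theo}

For $\gamma\le1$, Theorem \ref{th-main} covers every bounded $\Omega$ and every $\alpha\in(-1,1+\gamma)$. This is the whole range: the ansatz \eqref{ss} degenerates at $\alpha=-1$, and for $\alpha\ge1+\gamma$ a nonzero datum is not locally integrable. For $\gamma>1$, the condition $\alpha<2$ says that $|x|^{-\alpha}$ is locally integrable.

The threshold $1+\frac\gamma2$ comes from the usual weak formulation, which requires
\begin{equation}\label{energy}
\iint_{D\times D}\frac{|\theta(x)||\theta(y)|}{|x-y|^\gamma}\,dx\,dy<\infty
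\end{equation}
on bounded sets $D$. If $\alpha\ge1+\frac\gamma2$, every nonzero datum violates \eqref{energy} near the origin, because the dyadic annulus of radius $\lambda$ contributes a multiple of $\lambda^{2+\gamma-2\alpha}$. Half of the range of \cite{GGS} lies in this regime. Definition \ref{def-sol} remains meaningful there, and it is equivalent to the weak formulation in any region where \eqref{energy} holds (Proposition \ref{prop-consistent}). For $\gamma<1$, the solutions given by (i) and (ii) are also limits of bounded solutions of the linear transport equation with velocity $u$ (Proposition \ref{prop-transport}).

Several questions remain open. The perturbative solutions of \cite{GGS} come with a description of their pseudo-streamlines as spirals, and we obtain no such description. We prove neither uniqueness nor the existence of a Lagrangian flow, and we do not exclude atoms in Theorem \ref{th-measure}. For $\gamma>1$, we need smooth $\Omega$ when $a<0$, and we do not treat $2\le\alpha<1+\gamma$.

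\subsection{Self-similar solutions for 2D Euler}

Elling \cite{Elling} constructed algebraic spirals with a high order of symmetry. Shao--Wei--Zhang \cite{SWZ} and Choi \cite{Choi1} relaxed and then removed the symmetry, for data dominated by their radial part. Spiral vortex sheets with a high order of symmetry were obtained in \cite{SWZ2}.

The first construction for general large data is due to Choi \cite{Choi2}. He treats $1<a<2$ and $C^1$ angular velocities, using vanishing hypodissipation and a bound in $L^{2/a,\infty}$. Hou--Qin--Song--Zhang \cite{HQSZ} gave a Lagrangian construction in the same range for $\Omega\in L^{2/a}$. These two works are the closest to ours, and their solutions are known to be Lagrangian. At $\gamma=0$, Theorem \ref{th-main} extends their existence statements, in the symmetrized vorticity formulation, to all $0<a<2$ and to $\Omega\in L^p$ for any $p>1$.

\subsection{Self-similar and weak solutions for SQG and gSQG}

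Besides \cite{GGS}, homogeneous steady states were found by Abe--G\'omez-Serrano--Jeong \cite{AGJ} and Pascual-Caballo \cite{PC}. G\'omez-Serrano--Pasquariello \cite{GP} constructed classical self-similar patches with an almost flat corner for $\frac74<\gamma<2$. To our knowledge, no earlier result for $\gamma>0$ allows an arbitrary prescribed angular profile.

Global weak solutions go back to Resnick \cite{Resnick} and Marchand \cite{Marchand}. For recent results at critical integrability see \cite{CIN,DY}. All of these work with a finite Hamiltonian, and none yields self-similar solutions.

\subsection{Main ideas of the proof}

We regularize the kernel in the self-similar variable and find a profile that is the transport of $\theta_0$ by its own velocity. This fixed point scheme, with the bound that it gives by rearrangement in case (i), is that of \cite{HQSZ}. For $\gamma>0$ the velocity need not be Sobolev, so the stability of Lagrangian flows used there is not available, and we only have weak convergence.

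To pass to the limit we test the equation with $\frac12(\rho^2-|x-c|^2)_+$. The interaction between two points of the disc $B(c,\rho)$ then cancels exactly, as in the conservation of angular impulse. What remains is an interaction across a circle. We bound it in $L^{q/2}(d\rho)$ under the condition $q>\frac2{3-\gamma}$, which leads to $\alpha<2$. The idea of choosing test functions that avoid concentrations goes back to DiPerna--Majda \cite{DM}. A bound with exponent $q/2<1$ cannot be integrated in time. However, self-similarity also bounds the same quantity by $C/t$, and interpolating the two bounds gives the initial condition.

In case (ii) we replace rearrangement by a bound on the radial displacement of particles. For $\gamma>1$ and growing data, we construct an approximate profile at infinity and correct it in $L^2$ by a Galerkin argument, in the manner of Bradshaw--Tsai \cite{BT} for Navier--Stokes.

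\subsection{Organization of the paper}

Section \ref{sec-ss} defines solutions. Section \ref{sec-flux} contains the estimates on circles and the compactness result. Section \ref{sec-reg} solves the regularized problem, and Section \ref{sec-growing} treats smooth growing data. Section \ref{sec-proof} proves the two theorems. Appendix \ref{ap} contains an estimate for the velocity of a symbol.

\section{Self-similar solutions}\label{sec-ss}

In this section we define the velocity and the notion of solution, and we write the equation for the profile. We denote by $B_R$ the disc of radius $R$ centered at $0$, and we put $\jp z=(1+|z|^2)^{1/2}$. We fix a radial $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

\subsection{Function spaces and the velocity}

For $1\le q<\infty$ with $aq<2$, let $\M^q$ be the space with norm
\[
\|f\|_{\M^q}=\sup_{R\ge1}R^{a-2/q}\|f\|_{L^q(B_R)}.
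\]
When $q=1$ we allow Radon measures. These spaces decrease as $q$ grows. Weak convergence of a bounded sequence means convergence against $C_c(\R^2)$. Summing over dyadic annuli gives
\begin{equation}\label{tail}
\int_{|y|>R}|y|^{-s}|f(y)|\,dy\le CR^{2-a-s}\|f\|_{\M^1},\qquad R\ge1,\quad s>2-a.
\end{equation}
If $\theta$ is given by \eqref{ss}, then
\begin{equation}\label{scale}
\|\theta(t)\|_{L^q(B_R)}\le\max\{R,t^\kappa\}^{2/q-a}\|\Theta\|_{\M^q},\qquad R>0.
\end{equation}
In particular $\|\theta(t)\|_{\M^q}\le\|\Theta\|_{\M^q}$ for $t\le1$.

By \eqref{tail}, the integral $k*\theta$ converges at infinity when $\alpha>0$. When $-1<\alpha\le0$ only its gradient does, and the velocity is determined up to a constant vector. We therefore define, in the sense of distributions,
\begin{equation}\label{velocity}
u(x)=v+\int\big[k(x-y)-\zeta(y)k(-y)\big]\theta(y)\,dy .
\end{equation}
If $\alpha>0$ we take $\zeta=0$ and $v=0$. If $\alpha\le0$ we take $\zeta=1-\eta$, and the vector $v=v(t)$, which only fixes the frame, is part of the unknown. For a self-similar pair \eqref{ss},
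\[
v(t)=t^{\kappa-1}v(1)+\int\big[\zeta(y)-\zeta(y/t^\kappa)\big]k(-y)\theta(t,y)\,dy .
\]
Let $\alpha\le0$ and $t\le1$. Then $\kappa\ge1$, and by \eqref{scale} each dyadic annulus between $t^\kappa$ and $2$ contributes at most $C\|\Theta\|_{\M^1}$. Hence
\begin{equation}\label{v-bound}
|v(t)|\le C\big(|v(1)|+\|\Theta\|_{\M^1}\big)(1+|\log t|),\qquad 0<t\le1 .
\end{equation}

We call $\chi k$ a \emph{truncation} of $k$ if $\chi$ is radial and smooth away from $0$, with $0\le\chi\le1$ and $|x||\nabla\chi(x)|\le C_0$ for a fixed $C_0$. A truncation is odd, divergence free and orthogonal to $x$, and it satisfies the size and gradient bounds of $k$. In a self-similar setting, the kernel used at time $t$ is $\chi(x/t^\kappa)k(x)$. The definitions and estimates of Sections \ref{sec-ss} and \ref{sec-flux} apply to truncations, with uniform constants.

\subsection{The balance law on discs}

For a bounded open set $D$ and $x\in D$, let $u^D(x)$ be given by \eqref{velocity} with $k(x-y)$ replaced by $\mathbf 1_{D^c}(y)k(x-y)$. For a Lipschitz function $\varphi$ compactly supported in $D$, put
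\begin{equation}\label{N}
\N(\varphi)=\frac12\iint_{D\times D}k(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\theta(x)\theta(y)\,dx\,dy+\int\theta\,u^D\cdot\nabla\varphi\,dx
\end{equation}
whenever the integrals converge absolutely, with the convention $k(0)=0$. This is the standard symmetrization of $\int\theta u\cdot\nabla\varphi$ (see \cite{Delort,Schochet,Marchand}), and it does not depend on $D$. For $\varphi\in C_c^2$ it converges under \eqref{energy}. By the Hardy--Littlewood--Sobolev inequality, this is the case when $\theta\in L^{4/(4-\gamma)}_\loc$. A \emph{weak solution in the usual sense} is one that satisfies
\begin{equation}\label{weak}
\int\theta(t)\varphi=\int\theta_0\varphi+\int_0^t\N(s;\varphi)\,ds,\qquad t\ge0,
\end{equation}
for every $\varphi\in C_c^\infty(\R^2)$.

We identify a disc $B=B(c,\rho)$ with $(c,\rho)\in\R^2\times(0,\infty)$ and write $dB=dc\,d\rho$. Put
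\[
\varphi_B(x)=\tfrac12\big(\rho^2-|x-c|^2\big)_+ .
\]
Since $k(x-y)\cdot(x-y)=0$, the integrand in \eqref{N} vanishes for $\varphi=\varphi_B$ when $x$ and $y$ lie on the same side of $\partial B$. Thus
\begin{equation}\label{flux}
\F(B):=\N(\varphi_B)=-\int_B\theta(x)\,(x-c)\cdot u^B(x)\,dx .
\end{equation}
This flux involves only the action of the exterior of $B$ on its interior. If $\theta$ is a measure, we discard the null set of discs with $|\theta|(\partial B)>0$.

\begin{defi}\label{def-sol}
Let $t\in[0,\infty)\mapsto\theta(t)$ be locally bounded in $\M^1$ and weakly continuous, with $\theta(0)=\theta_0$, and let $v\in L^1_\loc([0,\infty))$. We say that $\theta$ is a solution of \eqref{gSQG} if the following hold:
\begin{itemize}
\item $\N(t;\varphi_B)$ converges absolutely for almost every $(t,B)$;
\item $\F$ is integrable on $[0,T]\times\K$ for every $T$ and every compact set $\K$ of discs;
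\item \eqref{weak} holds with $\varphi=\varphi_B$ for almost every disc $B$.
\end{itemize}
\end{defi}

The next proposition shows that this is the usual notion whenever the usual one is available.

\begin{pro}\label{prop-consistent}
Let $\theta$ and $v$ be as in the first sentence of Definition \ref{def-sol}, and let $O\subset\R^2$ be open. Suppose that the integral \eqref{energy} belongs to $L^1_\loc([0,\infty))$ for every $D\Subset O$. Then the three conditions of Definition \ref{def-sol} hold for the discs $B\Subset O$ if and only if \eqref{weak} holds for every $\varphi\in C_c^\infty(O)$.
\end{pro}

\begin{proof}
Let $g$ be a smooth function with compact support in the set of discs $B\Subset O$, and put $\varphi_g=\int g(B)\varphi_B\,dB\in C_c^\infty(O)$. For fixed $x,y,c$, the circle $\partial B(c,\rho)$ separates $x$ from $y$ only for $\rho$ in an interval of length at most $|x-y|$. Hence
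\[
\int|g(B)|\,\big|k(x-y)\cdot(\nabla\varphi_B(x)-\nabla\varphi_B(y))\big|\,dB\le C|x-y|^{-\gamma}.
\]
By Fubini's theorem the first two conditions hold, and $\N(t;\varphi_g)=\int g(B)\F(t,B)\,dB$. Both sides of \eqref{weak} are continuous in $t$, so \eqref{weak} holds for almost every $\varphi_B$ if and only if it holds for every $\varphi_g$.

Now let $\varphi\in C_c^\infty(O)$, and take $g(c,\rho)=\varphi(c)g_\varepsilon(\rho)$ with $0\le g_\varepsilon\in C_c^\infty((0,\varepsilon))$. Then $\varphi_g$ is the convolution of $\varphi$ with $\int g_\varepsilon(\rho)\varphi_{B_\rho}\,d\rho$. After normalizing $g_\varepsilon$, this kernel is an approximate identity. Thus $\varphi_g\to\varphi$ in $C^2$, and \eqref{weak} passes to the limit.
\end{proof}

\subsection{The equation for the profile}

If $\theta$ is given by \eqref{ss}, then $t\mapsto\int\theta(t)\varphi_B$ is locally Lipschitz on $(0,\infty)$. For almost every $(t,B)$ its derivative is
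\begin{equation}\label{G}
G(t,B)=\frac\kappa t\int\theta(t,x)\big((2-a)\varphi_B+x\cdot\nabla\varphi_B\big)\,dx .
\end{equation}
The balance law for positive times therefore reads
\begin{equation}\label{profile}
\F(t,B)=G(t,B)\qquad\text{for almost every }B.
\end{equation}
Each side equals $t^{\kappa(4-a)-1}$ times its value at $(1,t^{-\kappa}B)$. So if \eqref{profile} holds for one $t>0$, it holds for all.

\section{Estimates on the flux}\label{sec-flux}

This section shows that $\F$ is finite almost everywhere and is stable under weak limits. We assume throughout that
\begin{equation}\label{q}
1\le q\le2,\qquad aq<2,\qquad \sigma:=3-\gamma-\frac2q>0 .
\end{equation}

\subsection{Interaction across a circle}

For $0<\delta\le1$, put
\[
I_\delta(f;B)=\iint_{x\in B,\ y\notin B,\ |x-y|\le\delta}\frac{|f(x)||f(y)|}{|x-y|^{1+\gamma}}\,dx\,dy .
\]

\begin{lem}\label{lem-circle}
Let $f\in L^q(\R^2)$, or let $f$ be a finite measure if $q=1$. For every $c\in\R^2$,
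\[
\int_0^\infty I_\delta\big(f;B(c,\rho)\big)^{q/2}\,d\rho\le C\delta^{\sigma q/2}\|f\|_{L^q}^q .
\]
\end{lem}

\begin{proof}
For $h=2^{-j}\delta$ with $j\ge0$, let $J_h(\rho)$ be the contribution of the pairs with $h/2<|x-y|\le h$. Tile the plane by squares $Q$ of side $h$. Let $3Q$ be the closed concentric square of side $3h$, and put $\nu_Q=\int_{3Q}|f|$. If such a pair has $x\in Q$, then $y\in3Q$ and $\partial B$ meets $3Q$. Therefore
\[
J_h(\rho)\le Ch^{-1-\gamma}\sum_{Q:\ 3Q\cap\partial B\ne\emptyset}\nu_Q^2 .
\]
Each $Q$ appears only for $\rho$ in an interval of length $Ch$. The function $s\mapsto s^{q/2}$ is subadditive, and H\"older's inequality gives $\nu_Q^q\le Ch^{2q-2}\|f\|_{L^q(3Q)}^q$. Hence
\[
\int_0^\infty J_h(\rho)^{q/2}\,d\rho\le Ch^{1-(1+\gamma)q/2}\sum_Q\nu_Q^q\le Ch^{\sigma q/2}\|f\|_{L^q}^q .
\]
Summing over $j$, again by subadditivity, gives the result.
\end{proof}

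For a self-similar solution, this weak bound improves to an integrable one.

\begin{pro}\label{prop-flux}
Let $\K$ be a compact set of discs and let $M=\|\theta(t)\|_{\M^q}<\infty$. Then $\N(t;\varphi_B)$ converges absolutely for almost every $B$, and
\begin{equation}\label{F-bound}
\int_\K|\F(t,B)|^{q/2}\,dB\le C\big(M(M+|v(t)|)\big)^{q/2}.
\end{equation}
If moreover $\F(t,\cdot)=G(t,\cdot)$ almost everywhere on $\K$, then
\begin{equation}\label{G-bound}
\int_\K|G(t,B)|\,dB\le C\,(M/t)^{1-q/2}\big(M(M+|v(t)|)\big)^{q/2}.
\end{equation}
The constants depend only on $\K,q,\alpha,\gamma$.
\end{pro}

\begin{proof}
Choose $R\ge1$ such that all discs of $\K$ lie in $B_R$. In \eqref{flux}, the pairs with $|x-y|\le1$ contribute at most $CI_1(\theta\mathbf 1_{B_{R+1}};B)$. The remaining terms with $|y|\le2R$ have bounded kernels. For $|y|>2R$ we use \eqref{tail}, with $s=1+\gamma$ if $\alpha>0$ and $s=2+\gamma$ if $\alpha\le0$. This gives
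\[
|\F(t,B)|\le CI_1(\theta\mathbf 1_{B_{R+1}};B)+CM(M+|v(t)|),
\]
and Lemma \ref{lem-circle} yields \eqref{F-bound}. By \eqref{G} we have $|G|\le CM/t$ on $\K$. Writing $|G|=|G|^{1-q/2}|\F|^{q/2}$ proves \eqref{G-bound}.
\end{proof}

\subsection{Compactness}

We can now pass to the limit in approximate profiles.

\begin{pro}\label{prop-compact}
Let $(\Theta_n,v_n(1))$ be bounded in $\M^q\times\R^2$, with $\Theta_n\ge0$ if $q=1$. Let $\chi_nk$ be truncations with $\chi_n=1$ on $\{1/n\le|x|\le n\}$. Let $\theta_n,\F_n,G_n$ be the associated self-similar functions and fluxes. Assume that there are times $t_n\in[0,1/n]$ such that
\begin{itemize}
\item[(a)] $\F_n(t,B)=G_n(t,B)$ for every $t\in(t_n,1]$ and almost every $B\subset B_n$;
\item[(b)] $\theta_n(t_n)\to\theta_0$ weakly, where $\theta_n(0)$ stands for the weak limit of $\theta_n(t)$ as $t\to0$, assumed to exist if $t_n=0$.
\end{itemize}
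Then a subsequence of $\Theta_n$ converges weakly to the profile $\Theta\in\M^q$ of a self-similar solution with datum $\theta_0$.
\end{pro}

\begin{proof}
Pass to a subsequence along which $\Theta_n\to\Theta$ weakly and $v_n(1)\to v(1)$. Fix a compact set $\K$ of discs.

\medskip\noindent$\bullet$ \emph{The equation.}
We work at $t=1$. Let $\F_n^\delta$ and $\F^\delta$ be the fluxes obtained by multiplying the kernel evaluated at $x-y$ by $1-\eta((x-y)/\delta)$. By Lemma \ref{lem-circle}, uniformly in $n$,
\[
\int_\K\big(|\F_n-\F_n^\delta|^{q/2}+|\F-\F^\delta|^{q/2}\big)\,dB\le C\delta^{\sigma q/2}.
\]
Fix $\delta$ and a disc with $|\Theta|(\partial B)=0$. Then $\Theta_n\mathbf 1_B$ and $\Theta_n\mathbf 1_{B^c}$ converge weakly to the corresponding restrictions of $\Theta$; for $q=1$ this uses the sign. The modified velocities $u_n^B$ are equicontinuous on $\overline B$. They converge pointwise by weak convergence and \eqref{tail}, and hence uniformly. Thus $\F_n^\delta(B)\to\F^\delta(B)$.

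It follows that $\F_n\to\F$ in measure on $\K$. Since $G_n(1,B)\to G(1,B)$ for the same discs, (a) gives \eqref{profile} for $t=1$, and so for every $t>0$.

\medskip\noindent$\bullet$ \emph{The initial condition.}
By \eqref{scale}, \eqref{v-bound} and \eqref{G-bound}, for large $n$,
\[
\int_\K|G_n(t,B)|\,dB\le Ct^{q/2-1}(1+|\log t|),\qquad t_n<t\le1 .
\]
The same bound holds for $G$ on $(0,1]$. Hence $\F=G$ is integrable on $[0,T]\times\K$. We integrate the bound for $G_n$ over $(t_n,t)$ and let $n\to\infty$. By (b) and Fatou's lemma,
\[
\int_\K\Big|\int(\theta(t)-\theta_0)\varphi_B\Big|\,dB\le Ct^{q/2}(1+|\log t|).
\]
So every weak limit point of $\theta(t)$ as $t\to0$ agrees with $\theta_0$ on all the functions $\varphi_g$ from the proof of Proposition \ref{prop-consistent}. These approximate every test function, and therefore $\theta(t)\to\theta_0$ weakly. Integrating \eqref{profile} in time gives \eqref{weak} for almost every $\varphi_B$.
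\end{proof}

\section{The regularized problem}\label{sec-reg}

In this section we assume (i) or (ii) and construct a sequence to which Proposition \ref{prop-compact} applies. If $\theta$ is a self-similar solution, then $\tau\theta(\tau t,x)$ is one with datum $\tau\theta_0$. We may therefore assume that the norm of $\Omega$ is as small as we like. This only changes the unit of time, and it does not change the shape of $\Omega$.

After discarding the instances of (ii) that are covered by (i), three cases remain. In each we fix exponents $p\ge q>1$, with $q$ satisfying \eqref{q}.
\begin{itemize}
\item[(A)] $a\ge0$ and $\Omega\in L^{2/a}$. We take $p=q$, which is possible because $a<\min\{2,3-\gamma\}$. If $\alpha<1+\frac\gamma2$, that is, $a<2-\frac\gamma2$, we also require $q\ge\frac4{4-\gamma}$.
\item[(B)] $\gamma<1$ and $\Omega\in L^p$, with $\frac1{1-\gamma}<p<\infty$ and $ap<2$. We take $q=\min\{p,2\}$.
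\item[(C)] $\gamma=1$, $-1<a<0$ and $\Omega\in L^\infty$. We take $p=q=2$.
\end{itemize}
In (B) and (C) we always have $q\ge\frac4{4-\gamma}$. In all three cases $a>-1$.

\subsection{Lagrangian labels}

Let $U\in C_c^\infty(\R^2;\R^2)$ be divergence free, and let $u$ be given by \eqref{ss}. Let $Z_\tau$ be the flow of the field $\kappa z-U(z)$. The trajectory of $u$ that passes through $z$ at time $1$ is
\[
X_t(z)=t^\kappa Z_{-\log t}(z),\qquad t>0,
\]
and each $X_t$ preserves area.

\begin{lem}\label{lem-labels}
The limit $A=\lim_{t\to0}X_t$ exists uniformly. It preserves Lebesgue measure and satisfies $|A(z)-z|\le\|U\|_\infty/\kappa$. It depends continuously on $U\in C^1_b$, for locally uniform convergence. Put $A_t(x)=t^\kappa A(x/t^\kappa)$. For every $f\in L^1_\loc$, the function $f\circ A_t$ solves the transport equation with velocity $u$ and datum $f$.

Moreover, if $|U(z)\cdot z|\le|z|\,\ell(|z|)$ with $\ell\ge0$ continuous, then
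\begin{equation}\label{barrier}
|A(z)|\le e^{E}\max\{1,|z|\},\qquad E=\frac1\kappa\int_1^\infty\frac{\ell(r)}{r^2}\,dr .
\end{equation}
\end{lem}

\begin{proof}
Since $|\partial_tX_t|\le t^{\kappa-1}\|U\|_\infty$, the limit exists and $|X_t-A|\le t^\kappa\|U\|_\infty/\kappa$. This gives the bound on $A$ and its continuous dependence on $U$. Passing to the limit in $\int f\circ X_t=\int f$, for $f\in C_c$, shows that $A$ preserves measure.

The group property of $Z_\tau$ gives $A\circ Z_\tau=e^{\kappa\tau}A$, so $A_t\circ X_t=A$. Thus $f\circ A_t$ is constant along trajectories. It tends to $f$ in $L^1_\loc$ as $t\to0$, because $A_t$ preserves measure and tends uniformly to the identity.

To prove \eqref{barrier}, put
\[
H(r)=\int_1^{\max\{1,r\}}\frac{\kappa\,ds}{\kappa s+\ell(s)} .
\]
Since $0\le\frac1s-\frac\kappa{\kappa s+\ell}\le\frac\ell{\kappa s^2}$, we have $\log_+r-E\le H(r)\le\log_+r$. The radius $r=|Z_\tau(z)|$ satisfies $\dot r\le\kappa r+\ell(r)$, so $\frac d{d\tau}H(r)\le\kappa$. Therefore $\log_+|Z_\tau(z)|\le\log_+|z|+\kappa\tau+E$. We conclude by using $A=\lim_{\tau\to\infty}e^{-\kappa\tau}Z_\tau$.
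\end{proof}

\subsection{An invariant set}

For $n\ge1$, let $k_n(x)=\big(\eta(x/n)-\eta(2nx)\big)k(x)$. This is a truncation of $k$, and $k_n=\nabla^\perp K_n$ with $K_n\in C_c^\infty$ radial. Given $\Theta\in\M^p$, let $W$ be its velocity \eqref{velocity} for the kernel $k_n$ and $v=0$. Then
\[
W=\nabla^\perp\Psi,\qquad \Psi=K_n*\Theta+e\cdot z,\qquad |e|\le C_n\|\Theta\|_{\M^p}.
\]
For $L\ge1$ we define
\[
U=\nabla^\perp\big(\eta(z/L)\Psi\big),\qquad \mathcal T\Theta=\theta_0\circ A,
\]
where $A$ is associated with $U$ by Lemma \ref{lem-labels}. Because $\eta$ is radial,
\begin{equation}\label{radial}
|U(z)\cdot z|\le|W(z)\cdot z| .
\end{equation}

\begin{pro}\label{prop-invariant}
If the norm of $\Omega$ is small, there is a nonempty closed convex set $\mathcal C\subset L^p_\loc$, bounded in $\M^p$, such that $\mathcal T(\mathcal C)\subset\mathcal C$ for all $n,L\ge1$.
\end{pro}

\begin{proof}
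$\bullet$ \emph{Case} (A). The function $\mathcal T\Theta$ has the same distribution as $\theta_0$. For $a>0$,
\[
|\{|\theta_0|>\lambda\}|=\tfrac12\lambda^{-2/a}\int_\T|\Omega|^{2/a}.
\]
Since $p<2/a$, this gives $\|\mathcal T\Theta\|_{\M^p}\le C\|\Omega\|_{L^{2/a}}$. The same bound is clear for $a=0$. We take for $\mathcal C$ the unit ball of $\M^p$.

\medskip\noindent$\bullet$ \emph{Case} (B). Let $\|\Theta\|_{\M^p}\le M$ and put $\ell(r)=\max_{|z|=r}|W(z)|$. We claim that, uniformly in $n$,
\begin{equation}\label{ell}
\int_\lambda^{2\lambda}\ell(r)\,dr\le CM\lambda^{1-\alpha}\log(2\lambda),\qquad\lambda\ge1 .
\end{equation}
Let $|z|=r\in[\lambda,2\lambda]$. The region $|y|>4\lambda$ contributes at most $CM\lambda^{-\alpha}$ to $W(z)$, by \eqref{tail}. The term $k_n(z-y)$ on $|y|\le\lambda/2$ has the same bound. If $\alpha\le0$, the term $\zeta(y)k_n(-y)$ on $|y|\le4\lambda$ contributes at most $CM\lambda^{-\alpha}\log(2\lambda)$.

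It remains to bound the term $k_n(z-y)$ on $\lambda/2<|y|\le4\lambda$. Put $g(s)=\|\Theta\|_{L^p(\partial B_s)}$. For $|y|=s$ in this range, $|z-y|$ is comparable to $|r-s|+\lambda|\phi|$, where $\phi\in[-\pi,\pi]$ is the angle between $y$ and $z$. Hence the $L^{p'}(\partial B_s)$ norm of $|z-\cdot|^{-1-\gamma}$ is at most $C|r-s|^{-\gamma-1/p}$, and the term is bounded by
\[
C\int_{\lambda/2}^{4\lambda}g(s)\,|r-s|^{-\gamma-1/p}\,ds .
\]
The hypothesis on $p$ says that $\gamma+1/p<1$. So the integral of this expression over $r\in[\lambda,2\lambda]$ is at most
\[
C\lambda^{1-\gamma-1/p}\,\lambda^{1-1/p}\,\|\Theta\|_{L^p(B_{4\lambda})}\le CM\lambda^{1-\alpha}.
\]
This proves \eqref{ell}.

Since $\alpha>-1$, summing over dyadic $\lambda$ gives $E\le CM$ in \eqref{barrier}, which applies by \eqref{radial}. Fix $M$ so that $e^E\le2$. Then $A(B_R)\subset\overline{B_{2R}}$ for $R\ge1$, and
\[
\|\mathcal T\Theta\|_{L^p(B_R)}\le\|\theta_0\|_{L^p(B_{2R})}\le C\|\Omega\|_{L^p}R^{2/p-a}.
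\]
We take for $\mathcal C$ the ball of radius $M$ in $\M^p$.

\medskip\noindent$\bullet$ \emph{Case} (C). Here $\kappa(1+a)=1$. We take
\[
\mathcal C=\big\{\Theta_1+\Theta_2:\ |\Theta_1|\le\jp z^{-a},\ \|\Theta_2\|_{L^2}\le1\big\},
\]
which is closed in $L^2_\loc$ by weak compactness. Put $s=4/(1+a)$. The $k_n$ are odd Calder\'on--Zygmund kernels with uniform constants, so they act on $L^2$ and $L^s$ with uniform bounds. Write $W=W_1+W_2$ with $W_2=k_n*\Theta_2$. Then
\[
\|W_1\|_{L^s(B_R)}\le CR^{2/s-a}\quad(R\ge1),\qquad \|W_2\|_{L^2}\le C.
\]
For the first bound we use the $L^s$ estimate for $\Theta_1\mathbf 1_{B_{2R}}$. The other terms are $O(R^{-a})$ on $B_R$, by \eqref{tail}, $a<0$ and $\zeta k\in L^2$. By scaling, $u_i(t,x)=t^{\kappa-1}W_i(x/t^\kappa)$ satisfies the same bound as $W_i$ for $0<t\le1$.

For $\lambda=1,2,4,\dots$, let
\[
E_\lambda=\{z:\ |z|<\lambda,\ 2\lambda\le|A(z)|<4\lambda\}.
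\]
If $z\in E_\lambda$, its trajectory crosses the annulus $\lambda<|x|<2\lambda$. By \eqref{radial},
\[
\lambda\le\int_0^1\big(|u_1|\mathbf 1_{B_{2\lambda}}+|u_2|\big)(t,X_t(z))\,dt .
\]
The maps $X_t$ preserve area, so the inequalities of Minkowski and Chebyshev give
\[
|E_\lambda|\le C\lambda^{2-s(1+a)}+C\lambda^{-2}\le C\lambda^{-2}.
\]
On the union of the $E_\lambda$, the squared $L^2$ norm of $\mathcal T\Theta$ is therefore at most
\[
C\|\Omega\|_\infty^2\sum_\lambda\lambda^{-2a-2}\le C\|\Omega\|_\infty^2 .
\]
Outside this union $|A(z)|\le4\jp z$, so $|\mathcal T\Theta|\le4\|\Omega\|_\infty\jp z^{-a}$. Thus $\mathcal T\Theta\in\mathcal C$ when $\|\Omega\|_\infty$ is small.
\end{proof}

\subsection{Approximate solutions}

We now solve $\mathcal T\Theta=\Theta$ and choose $L$ in terms of $n$.

\begin{pro}\label{prop-approx}
There is a sequence $\Theta_n\in\mathcal C$ that satisfies the hypotheses of Proposition \ref{prop-compact}, with kernels $k_n$ and $v_n(1)=0$. It inherits the $m$-fold symmetry and the nonnegativity of $\theta_0$, when these hold.
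\end{pro}

\begin{proof}
Fix $n$ and $L$. The linear map $\Theta\mapsto U$ is continuous from $L^p_\loc$ to $C^2$, and $U$ is supported in $B_{2L}$. So the image of $\mathcal C$ is precompact in $C^1$. The map $U\mapsto\theta_0\circ A$ is continuous into $L^p_\loc$. This follows from Lemma \ref{lem-labels} when $\theta_0$ is replaced by a continuous function, and in general by approximation, since $A$ preserves measure. Hence $\mathcal T:\mathcal C\to\mathcal C$ is continuous with precompact image, and the Schauder--Tychonoff theorem gives a fixed point.

If $\Omega$ is $\frac{2\pi}m$-periodic, we restrict $\mathcal T$ to the $m$-fold symmetric elements of $\mathcal C$, which it preserves. A fixed point is nonnegative if $\Omega$ is. By homogeneity of $\theta_0$, the self-similar function associated with a fixed point is $\theta_0\circ A_t$.

We have $|\nabla(\eta(z/L))|\le C\jp z^{-1}$. Therefore $\|U\|_{L^1(B_R)}\le C_n(R^2+R^{2-a})$ for $R\ge1$, with $C_n$ independent of $L$ and of $\Theta\in\mathcal C$. Hence
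\[
\|u(t)\|_{L^1(B_n)}\le C_nt^{\kappa-1}(1+t^{a\kappa}),\qquad 0<t\le1 .
\]
The right side is integrable because $a>-1$. We can thus choose $t_n\in(0,1/n]$, independently of $L$, such that
\begin{equation}\label{early}
\int_0^{t_n}\|u(t)\|_{L^1(B_n)}\,dt\le\frac1n .
\end{equation}
We then set $L=nt_n^{-\kappa}$. Let $\Theta_n$ be a fixed point for these parameters, and let $u_n$ be its velocity.

For $t\ge t_n$ the cutoff $\eta(x/(Lt^\kappa))$ equals $1$ on $B_n$. There $u_n(t)$ is the velocity \eqref{velocity} of $\theta_n(t)$ for the truncated kernel. Testing the transport equation with $\varphi_B$ gives (a).

To prove (b), let $T_N(s)=\max\{-N,\min\{s,N\}\}$. The function $T_N\theta_n=(T_N\theta_0)\circ A_t$ also solves the transport equation. By \eqref{scale},
\begin{equation}\label{trunc}
\|\theta_n(t)-T_N\theta_n(t)\|_{L^1(B_R)}\le C_{R,T}N^{1-q},\qquad 0\le t\le T.
\end{equation}
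With \eqref{early}, this gives, for $\varphi\in C_c^1$ and large $n$,
\[
\Big|\int(\theta_n(t_n)-\theta_0)\varphi\Big|\le C_\varphi\Big(\frac Nn+N^{1-q}\Big).
\]
Letting $n\to\infty$ and then $N\to\infty$ proves (b).
\end{proof}

When $\gamma<1$ the velocities converge strongly, which gives a second description of the limit.

\begin{pro}\label{prop-transport}
Let $\gamma<1$, and let $(\theta,u)$ be a solution obtained from Propositions \ref{prop-approx} and \ref{prop-compact}. Then $u\in L^1_\loc([0,\infty)\times\R^2)$. For every $N$ there is a distributional solution of
\[
\partial_t\theta^N+\operatorname{div}(u\theta^N)=0,\qquad \theta^N(0)=T_N\theta_0,
\]
with $|\theta^N|\le N$. As $N\to\infty$, we have $\theta^N\to\theta$ in $L^\infty(0,T;L^1(B_R))$ for all $T$ and $R$.
\end{pro}

\begin{proof}
The part of the kernel in $|x|\le2\delta$ has $L^1$ norm $O(\delta^{1-\gamma})$. The velocity generated by the rest converges locally uniformly, as in Proposition \ref{prop-compact}. So $u_n(t)\to u(t)$ in $L^1_\loc$ for each $t>0$. By \eqref{tail}, \eqref{scale} and \eqref{v-bound}, we have $\|u_n(t)\|_{L^1(B_R)}\le C(1+|\log t|)$ for $t_n\le t\le T$ and $n\ge R$. Together with \eqref{early}, this gives $u_n\to u$ in $L^1((0,T)\times B_R)$. Any weak-$*$ limit $\theta^N$ of $T_N\theta_n$ therefore solves the linear equation. The bound \eqref{trunc} passes to the limit by lower semicontinuity.
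\end{proof}

\section{Smooth growing data}\label{sec-growing}

This section treats case (iii) for $-\gamma<a<0$, where $\gamma>0$. When $\gamma>1$ the velocity is only a distribution, so we use an energy estimate instead of trajectories. As before we may multiply $\Omega$ by a small constant, and we work with the datum $\varepsilon\theta_0$, $0<\varepsilon\le1$.

\subsection{An approximate profile}

Let $S^b$ be the space of smooth functions with $|\partial^jf|\le C_j\jp z^{-b-|j|}$ for every multi-index $j$. For $b\in(-\gamma,2)$ with $b\ne1-\gamma$, define $\mathcal U_bf$ by \eqref{velocity} with $v=0$, taking $\zeta=0$ if $b>1-\gamma$ and $\zeta=1-\eta$ if $b<1-\gamma$. By Lemma \ref{lem-symbol}, $\mathcal U_b$ maps $S^b$ continuously into $S^{b+\gamma-1}$. We write the residual of a pair as
\[
\mathcal E(\Theta,U)=U\cdot\nabla\Theta-\kappa(z\cdot\nabla\Theta+a\Theta).
\]

\begin{pro}\label{prop-symbol}
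There are $\overline\Theta\in S^a$, with all seminorms $O(\varepsilon)$, and a smooth velocity $\overline U$ of $\overline\Theta$ in the sense of \eqref{velocity}, such that $\mathcal E(\overline\Theta,\overline U)\in L^2$. Moreover $\overline\Theta-\varepsilon(1-\eta)\theta_0\in S^b$ for some $b>a$.
\end{pro}

\begin{proof}
Put $a'=a$ if $a\ne1-\gamma$, and otherwise choose $a'\in(-\gamma,a)$. Let $d=a'+\gamma>0$. We start from
\[
\Theta=\varepsilon(1-\eta)\theta_0\in S^a,\qquad U=\mathcal U_{a'}\Theta\in S^{d-1}.
\]
Since $z\cdot\nabla\theta_0+a\theta_0=0$, the residual belongs to $S^{a+d}$.

Suppose that $\Theta\in S^a$, $U\in S^{d-1}$ and $\mathcal E=\mathcal E(\Theta,U)\in S^b$, with $a<b\le1$ and $b\ne1-\gamma$. Put
\[
g(z)=-\frac{1-\eta(z)}\kappa\int_1^\infty s^{a-1}\mathcal E(sz)\,ds .
\]
Then $g\in S^b$ because $b>a$. Integration by parts in $s$ gives $\kappa(z\cdot\nabla g+ag)=\mathcal E$ for $|z|\ge2$. Up to a smooth compactly supported function, the residual of $(\Theta+g,U+\mathcal U_bg)$ is therefore
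\[
U\cdot\nabla g+\mathcal U_bg\cdot\nabla(\Theta+g)\in S^{b+d}.
\]
The new pair again belongs to $S^a\times S^{d-1}$.

We iterate, lowering the exponent by $d/2$ whenever it equals $1-\gamma$. After finitely many steps it exceeds $1$, and the residual is in $L^2$. Each correction is a polynomial in $\varepsilon$ without constant term. If $\alpha>0$, all the exponents exceed $1-\gamma$, so $\overline U=k*\overline\Theta$. If $\alpha\le0$, the different normalizations only change the constant $v$.
\end{proof}

\subsection{The correction in \texorpdfstring{$L^2$}{L2}}

The term linear in the correction is controlled by the following estimate.

\begin{lem}\label{lem-comm}
For $w\in C_c^\infty$, we have $\big|\int w\,(k*w)\cdot\nabla\overline\Theta\big|\le C\varepsilon\|w\|_{L^2}^2$.
\end{lem}

\begin{proof}
The integral equals $\iint h(x,y)w(x)w(y)\,dx\,dy$, with the symmetric kernel
\[
h(x,y)=\tfrac12k(x-y)\cdot\big(\nabla\overline\Theta(x)-\nabla\overline\Theta(y)\big).
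\]
Put $\lambda=\jp x$. If $|x-y|\le\lambda/2$, then $\jp y$ is comparable to $\lambda$ and $|h|\le C\varepsilon\lambda^{-a-2}|x-y|^{-\gamma}$. Otherwise
\[
|h|\le C\varepsilon(\lambda+\jp y)^{-1-\gamma}\big(\lambda^{-a-1}+\jp y^{-a-1}\big).
\]
Using $0<\gamma<2$ and $-\gamma<a<0$, we obtain
\[
\int|h(x,y)|\jp y^{-1}dy\le C\varepsilon\lambda^{-1-a-\gamma}\le C\varepsilon\jp x^{-1}.
\]
The result follows from Schur's test.
\end{proof}

\begin{pro}\label{prop-growing}
For small $\varepsilon$ there is $w\in L^2(\R^2)$ such that $\Theta=\overline\Theta+w$ and $U=\overline U+k*w$ define a self-similar weak solution, in the usual sense, with datum $\varepsilon\theta_0$. It inherits the $m$-fold symmetry of $\theta_0$.
\end{pro}

\begin{proof}
Choose increasing finite-dimensional spaces $V_N\subset C_c^\infty$ such that every test function is a $C^2$ limit of elements of $\bigcup V_N$ supported in a fixed compact set. For $w\in V_N$, put $P(w)=\mathcal E(\overline\Theta+w,\overline U+k*w)$. The velocities are divergence free, so
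\[
\int P(w)\,w=\int P(0)\,w+\kappa(1-a)\|w\|_{L^2}^2+\int w\,(k*w)\cdot\nabla\overline\Theta .
\]
For small $\varepsilon$, Lemma \ref{lem-comm} shows that this is positive on the sphere $\|w\|_{L^2}=1+2\|P(0)\|_{L^2}/\kappa$. By Brouwer's theorem there is $w_N\in V_N$ inside this sphere with $P(w_N)$ orthogonal to $V_N$. In other words, $\Theta=\overline\Theta+w_N$ satisfies
\begin{equation}\label{galerkin}
\N(\varphi)=\kappa\int\Theta\,\big((2-a)\varphi+z\cdot\nabla\varphi\big)
\end{equation}
for all $\varphi\in V_N$.

Let $w$ be a weak limit point of $w_N$ in $L^2$. The kernel in \eqref{N} is $O(|x-y|^{-\gamma})$, so it defines a compact operator on $L^2(D)$. Since $\gamma>0$, the map $x\mapsto\mathbf 1_{D^c}k(x-\cdot)$ is continuous from $D$ into $L^2$. Hence the velocities $u^D$ converge uniformly on the support of $\varphi$. So \eqref{galerkin} passes to the limit, and it holds for every $\varphi\in C_c^\infty$ by density.

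By scaling, $\frac d{dt}\int\theta(t)\varphi=\N(t;\varphi)$ for $t>0$. Since $\Theta\in\M^2$, the bounds \eqref{scale} and \eqref{v-bound} give $|\N(t;\varphi)|\le C(1+|\log t|)$ for $t\le1$. The contribution of $w$ to $\theta(t)$ has $L^2$ norm $t^{\kappa(1-a)}\|w\|_{L^2}$. The contribution of $\overline\Theta$ tends to $\varepsilon\theta_0$ locally uniformly, by Proposition \ref{prop-symbol}. Thus $\theta(t)\to\varepsilon\theta_0$ in $L^2_\loc$, and \eqref{weak} follows.

If $\theta_0$ is $m$-fold symmetric, then so are $\overline\Theta$ and $\overline U$, and we use symmetric spaces $V_N$. The limit satisfies \eqref{galerkin} for symmetric test functions. Both sides are unchanged when $\varphi$ is averaged over the rotations, so \eqref{galerkin} holds for all $\varphi$.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

\subsection{Profiles given by functions}

\begin{proof}[Proof of Theorem \ref{th-main}]
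Under (i) or (ii), Propositions \ref{prop-approx} and \ref{prop-compact} give a solution with $\Theta\in\M^q$ and $q>1$. Symmetry and nonnegativity pass to weak limits. If $\alpha<1+\frac\gamma2$, we chose $q\ge\frac4{4-\gamma}$. Then \eqref{scale} and Proposition \ref{prop-consistent} show that $\theta$ is a weak solution in the usual sense.

Under (iii), either $a\ge0$ and (i) applies, or $-\gamma<a<0$. In the latter case Proposition \ref{prop-growing} gives a weak solution with $\Theta\in\M^2$, and it satisfies Definition \ref{def-sol} by Proposition \ref{prop-consistent}. In all cases the amplitude of $\Omega$ is restored by rescaling time.
\end{proof}

\subsection{Profiles given by measures}

\begin{proof}[Proof of Theorem \ref{th-measure}]
Here $a>0$ and $v=0$, and $q=1$ satisfies \eqref{q} because $\gamma<1$. By rescaling time we may assume that the mass $\varepsilon>0$ of $\Omega$ is small. Let $\Omega_n\ge0$ be mollifications of $\Omega$, and let $\theta_n\ge0$ be the corresponding solutions from Theorem \ref{th-main}(i). By self-similarity,
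\[
M_n(t):=\|\theta_n(t)\|_{\M^1}=\sup_{0\le s\le t}\int_{B_1}\theta_n(s).
\]
This is a nondecreasing function with $M_n(0)=\varepsilon/(2-a)$. It is continuous, because $\theta_n$ is weakly continuous in $L^r_\loc$ for some $r>1$.

Take $\K=\{|c|\le1,\ 3\le\rho\le4\}$, so that $\varphi_B\ge\mathbf 1_{B_1}$ for $B\in\K$. By \eqref{G-bound} with $q=1$,
\[
\int_\K|G_n(s,B)|\,dB\le CM_n(s)^{3/2}s^{-1/2}.
\]
We average the balance law over $\K$ and use $\theta_n\ge0$. This gives
\[
M_n(t)\le C_1\varepsilon+C_2M_n(t)^{3/2},\qquad 0\le t\le1,
\]
with constants independent of $n$, where we may take $C_1\ge1/(2-a)$. If $C_2(2C_1\varepsilon)^{1/2}<\frac12$, then $M_n$ cannot take the value $2C_1\varepsilon$ on $[0,1]$. Hence $\|\Theta_n\|_{\M^1}=M_n(1)<2C_1\varepsilon$. Proposition \ref{prop-compact}, applied with $\chi_n=1$ and $t_n=0$, finishes the proof.
\end{proof}

\appendix

\section{The velocity of a symbol}\label{ap}

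We prove here the estimate used in Section \ref{sec-growing}.

\begin{lem}\label{lem-symbol}
Let $b\in(-\gamma,2)$ with $b\ne1-\gamma$. Then $\mathcal U_b:S^b\to S^{b+\gamma-1}$ is continuous.
\end{lem}

\begin{proof}
Fix $z$ and put $\lambda=\jp z$. Split $f=f_1+f_2$, with $f_1(y)=f(y)\eta(4(y-z)/\lambda)$. On the support of $f_1$, $\jp y$ is comparable to $\lambda$. Since $k$ is odd and $\gamma<2$,
\[
|k*\partial^jf_1(z)|\le C\lambda^{2-\gamma}\|\nabla\partial^jf_1\|_\infty\le C\lambda^{1-\gamma-b-|j|}.
\]
For $f_2$ we differentiate the kernel, and we use
\[
\int_{|y-z|\ge\lambda/4}|z-y|^{-1-\gamma-|j|}\jp y^{-b}\,dy\le C\lambda^{1-\gamma-b-|j|},
\]
which holds when $b<2$ and $b+\gamma+|j|>1$. This proves the required bound for $|j|\ge1$, since derivatives remove the constant term in \eqref{velocity}. It also proves the bound for $j=0$ when $b>1-\gamma$. If $b<1-\gamma$, we integrate the gradient bound from the origin, where $|\mathcal U_bf(0)|\le C\|\eta f\|_{C^1}$.
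\end{proof}

\end{document}
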